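# A short proof of Stoppa's toric Thomas–Yau theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoppa proved that an SYZ section in the mirror of a toric weak Fano manifold is Hamiltonian isotopic to a supercritical special section exactly when certain phase inequalities for periods hold. We give a proof that needs no $\widehat\Gamma$-formula, no induction on codimension and no auxiliary large parameters. By dominated convergence, the periods of line bundles tend to the volume polynomial of the moment polytope. The periods of Koszul complexes are finite differences, so they tend to its derivatives, which are the volume polynomials of the faces.

## 1. Previous work and what is new

The theorem is [S1, Theorem 1.2], and the proof there is the only complete one I know. It builds test objects as iterated cones, by induction on codimension, with parameters $k,\hat k\gg k_1,\dots,k_r\gg1$. It expands their periods using Givental's $I$-function and Iritani's $\widehat\Gamma$-formula [I1]. It then applies the Nakai–Moishezon criterion of Chu–Lee–Takahashi [CLT], which refines a theorem of Chen [C].

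The algebraic part has been shortened in low dimensions. For threefolds, [S2, Proposition 2.4] sketches it using Koszul-type complexes with multiplicities $k\gg k_1\gg k_2$. For surfaces, Fan [Fan] uses the sheaves $L^k(C)|_C$ of Arcara and Miles [AM]. Neither gives a new computation of the periods.

The present proof differs in three ways.

1. **The periods are computed by calculus.** One convergence lemma replaces the $I$-function, the $\widehat\Gamma$-formula and the multi-scale expansions.
2. **The test objects are explicit.** In every codimension we use the sheaf $L^k|_V\otimes\det N_{V/X}$.
3. **The analytic input is weaker.** Chen's theorem suffices, and [CLT] is not needed.

Two inputs are quoted, and both also underlie [S1]. One is the mirror dictionary needed to state the theorem (§2). The other is Chen's existence theorem (§5). We quote no formula for a period and no result of [S1].

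The cycles in §3 are modelled on the tropical and monomially admissible sections of Abouzaid [A] and Hanlon [H]. It is well known that the volume of the polytope is the leading term of the period of the positive real locus; see [AGIS] and [I2, Example 4.13]. Our observation is that this convergence is locally uniform in *complex* parameters, so it can be differentiated.

## 2. Setting and statement

Let $X$ be a toric weak Fano manifold of dimension $n$. Let $D_1,\dots,D_m$ be its toric divisors and $v_1,\dots,v_m\in\mathbb Z^n$ its primitive ray generators. Thus $c_1(X)=\sum[D_j]$ is nef. We identify a cone of the fan with its set of indices. A *toric subvariety* is an orbit closure, possibly a point.

For $c\in\mathbb C^m$ put
$$D(c)=\sum_j c_j[D_j],\qquad G(c)=\frac1{n!}\int_XD(c)^n .$$
If $c$ is real and $D(c)$ is Kähler, then
$$P(c)=\{x\in\mathbb R^n:\langle v_j,x\rangle+c_j\ge0\text{ for all }j\}$$
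is a polytope of volume $G(c)$ whose normal fan is the fan of $X$.

Fix a torus-invariant Kähler form $\omega$ and a line bundle $L=\mathcal O(\sum b_jD_j)$ with $L^\vee$ ample. Write $[\omega]=D(a)$ with $a$ real, $P=P(a)$, and $\alpha=c_1(L^\vee)=-D(b)$.

**The mirror.** The mirror of $(X,k\omega)$ is $(\mathbb C^*)^n$. We write its coordinates as $e^{-2\pi kz_l}$, with $z\in\mathbb C^n/\frac ik\mathbb Z^n$, and put
$$W_c(z)=\sum_j e^{-2\pi k(\langle v_j,z\rangle+c_j)} .$$
The Landau–Ginzburg potential is $W=W(k\omega)=W_a$. The standard volume form is $\Omega_0=(-2\pi k)^n\,dz$, where $dz=dz_1\wedge\dots\wedge dz_n$. All graphs over the variable $x=\operatorname{Re}z$ are oriented by $(-1)^ndx$.

**SYZ sections.** Use coordinates $e^{2\pi(\xi_l+it_l)}$ on the open orbit of $X$. An invariant closed real $(1,1)$-form of class $D(c)$ equals $\sum \partial_l\partial_{l'}f\,d\xi_l\wedge dt_{l'}$ for some potential $f(\xi)$. Its moment map $\nabla f$ extends smoothly to $X$. We normalise it by $\langle v_j,\nabla f\rangle+c_j=0$ on $D_j$.

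Let $\varphi$ be the potential of $\omega$. Let $\psi$ be the potential of the Chern form of an invariant metric $h$ on $E=\mathcal O(\sum e_jD_j)$. The SYZ section is
$$\mathcal L(E,h)=\{z=\nabla\varphi(\xi)+\tfrac ik\nabla\psi(\xi)\}.$$
It is a graph over $P^\circ$ that extends smoothly to $P$. It is *special* if $dz$ has constant phase on it.

For $E=L^k$, write the Chern form as $-k\rho$, so that $\rho\in\alpha$. Let $\lambda_l$ be the eigenvalues of $\rho$ relative to $\omega$, and put $Q(\rho)=\sum_l\operatorname{arccot}\lambda_l\in(0,n\pi)$. On the section,
$$dz=\det(\nabla^2\varphi)\prod_l(1-i\lambda_l)\,d\xi\ \in\ \mathbb R_{>0}\,(-i)^ne^{iQ(\rho)}\,d\xi .$$
So the section is special exactly when $Q(\rho)$ is constant [LYZ]. It is *supercritical* if that constant lies in $(0,\pi)$.

Changing $h$ moves the section by a Hamiltonian isotopy. As in [S1], the question is whether some choice of $h$ makes it supercritical special.

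**Objects and cycles.** The statement uses the following dictionary, valid for large $k$.

- **(M1)** There is an exact equivalence from $D^b(X)$ to the Fukaya–Seidel category of $W$, taking line bundles to their SYZ sections [FLTZ, K].
- **(M2)** Each object has a class in $H_n((\mathbb C^*)^n,\{\operatorname{Re}W\gg0\};\mathbb Z)$, additive in exact triangles. The class $[\mathcal L(E,h)]$ is the section continued to infinity. Precisely, it is the parallel transport of the positive real locus $\{z\in\mathbb R^n\}$ along the loop of potentials $W_{a+ite/k}$, $0\le t\le1$. See [Fang] and [I1, §4].

Our signs are those of [S1, §5.2]. For $u,w\in\mathbb C$, the inequality $\arg u<\arg w$ means $\operatorname{Im}(w\bar u)>0$. In other words, arguments are compared on the branch centred at $\arg w$. This is the convention implicit in [S1, §3.2].

**Genericity.** For a $d$-dimensional cycle $Y$ in $X$ put
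$$Z_Y=\frac1{d!}\int_Y(\alpha+i\omega)^d .$$
Call $[\omega]$ *generic* if $\operatorname{Im}(Z_X\overline{Z_V})\neq0$ for every proper toric subvariety $V$; compare [S1, Remark 2.6(v)].

This excludes the zero sets of finitely many polynomials on $H^{1,1}(X,\mathbb R)$, determined by $c_1(L)$. None of them vanishes identically. Indeed, at $[\omega]=t\alpha$ the number $Z_X\overline{Z_V}$ is a positive multiple of $(1+it)^{\operatorname{codim}V}$.

**Theorem.** *Let $[\omega]$ be generic, let $k$ be sufficiently large, and let $\mathcal L=\mathcal L(L^k,h)$ for any invariant metric $h$. For each proper toric subvariety $V$, let $\mathcal L_V$ be the mirror of the sheaf $L^k|_V\otimes\det N_{V/X}$. There are nonzero morphisms*
$$\mathcal L_V[-\operatorname{codim}V]\to\mathcal L .$$
*The section $\mathcal L$ is Hamiltonian isotopic to a supercritical special SYZ section if and only if, for every such $V$,*
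$$\arg\Big((-1)^{\operatorname{codim}V}\int_{[\mathcal L_V]}e^{-W}\Omega_0\Big)<\arg\int_{\mathcal L}e^{-W}\Omega_0 .\tag{1}$$
*The last integral may be taken over the class $[\mathcal L]$ or over the bounded section $\mathcal L$ itself. If $n=2$, the word "supercritical" may be omitted.*

We do not impose the standing assumption $\arg Z_X\in(0,\pi)$ of [S1]. It is detected by (1) when $V$ is a point.

## 3. Periods of line bundles

For $x\in\mathbb R^n$ put
$$\ell_j(x)=\langle v_j,x\rangle+a_j,\qquad \mu=\max(0,-\ell_1,\dots,-\ell_m),\qquad g_j=\ell_j+\mu\ge0 .$$
The function $\mu$ vanishes exactly on $P$. It grows linearly at infinity, because the fan is complete.

Fix $\delta>0$ such that $D(a')$ is Kähler for all real $a'$ with $\max_j|a'_j-a_j|\le2\delta$. Call $j$ *active at $x$* if $g_j(x)\le\delta$. We shall build cycles on which the active monomials of $W_c$ are positive and the others are negligible.

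**Lemma 1.** *There is a Lipschitz, piecewise smooth partition of unity $(p_\sigma)$ on $\mathbb R^n$, indexed by the maximal cones, such that $p_\sigma(x)\ne0$ only if $\sigma$ contains every index active at $x$.*

*Proof.* Given $x$, let $J=\{j:g_j(x)\le2\delta\}$. Put $c_j=a_j+\mu(x)-g_j(x)$ for $j\in J$, and $c_j=a_j+\mu(x)$ otherwise. Then $D(c)$ is a Kähler class plus the nef class $\mu(x)c_1(X)$, so it is Kähler. The point $x$ lies in $P(c)$, on every facet indexed by $J$. Hence $J$ is contained in a maximal cone.

Let $\chi:\mathbb R\to[0,1]$ be continuous and piecewise linear, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. Put $w_\sigma=\prod_{j\notin\sigma}\chi(g_j)$. We have just shown that at each point some $w_\sigma$ equals $1$. Take $p_\sigma=w_\sigma/\sum_\tau w_\tau$. ∎

For a maximal cone $\sigma$ and $e\in\mathbb C^m$, define $u_\sigma(e)\in\mathbb C^n$ by $\langle v_j,u_\sigma(e)\rangle+e_j=0$ for $j\in\sigma$. The map $u_\sigma$ is linear with real coefficients. For $c\in\mathbb C^m$ set
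$$z_c(x)=x+\sum_\sigma p_\sigma(x)\,u_\sigma(c-a).$$
This map does not depend on $k$. It satisfies
$$\langle v_j,z_c(x)\rangle+c_j-\ell_j(x)=\sum_\sigma p_\sigma(x)\big(\langle v_j,u_\sigma(c-a)\rangle+c_j-a_j\big).$$
The right side vanishes when $j$ is active at $x$. In all cases its real part is $O(|\operatorname{Re}c-a|)$, uniformly in $x$ and $\operatorname{Im}c$. So there is a tube $T=\{c\in\mathbb C^m:|\operatorname{Re}c-a|<\eta\}$ such that, for all $c\in T$,
$$\begin{aligned}\langle v_j,z_c(x)\rangle+c_j&=\ell_j(x)&&\text{if $j$ is active at $x$,}\\ \operatorname{Re}\big(\langle v_j,z_c(x)\rangle+c_j\big)&\ge\delta/2-\mu(x)&&\text{otherwise.}\end{aligned}\tag{2}$$

From now on, take $k$ so large that $me^{-\pi k\delta}\le\frac12$. For $A=\mathbb R^n$ or $A=P$, define
$$F^A_k(c)=\int_Ae^{-W_c(z_c(x))}\det\frac{\partial z_c}{\partial x}\,dx .$$

**Lemma 2.** *For both choices of $A$, the functions $F_k^A$ are holomorphic on $T$ and converge locally uniformly to $G$ as $k\to\infty$.*

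*Proof.* Let $c\in T$. If $x\in P$, then by (2) each term of $W_c(z_c(x))$ either equals $e^{-2\pi k\ell_j(x)}$ or has modulus at most $e^{-\pi k\delta}$. So $|W_c(z_c(x))|\le m$. If $x\in P^\circ$, then also $W_c(z_c(x))\to0$, uniformly in $c$.

If $x\notin P$, the active terms are positive and one of them equals $e^{2\pi k\mu(x)}$. Each inactive term has modulus at most $e^{2\pi k\mu(x)}e^{-\pi k\delta}$. Hence
$$\operatorname{Re}W_c(z_c(x))\ge\tfrac12e^{2\pi k\mu(x)}\ge k\mu(x).\tag{3}$$

Thus $e^{-W_c(z_c(x))}$ is bounded in modulus by the integrable function $e^{m-\mu(x)}$. For $x\notin\partial P$ it tends to $\mathbf 1_P(x)$, uniformly in $c$. The Jacobian is a polynomial in $c$ whose coefficients are bounded functions of $x$. So $F_k^A$ is holomorphic, and by dominated convergence it tends locally uniformly to the polynomial
$$c\longmapsto\int_P\det\frac{\partial z_c}{\partial x}\,dx .$$

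It suffices to identify this polynomial with $G$ for real $c$ near $a$. For such $c$, the map $z_c$ is the identity plus a map with small Lipschitz constant. It is therefore injective and open, with positive Jacobian. By (2), it sends $P^\circ$ into $P(c)^\circ$ and $\partial P$ into $\partial P(c)$. So $z_c(P^\circ)$ is open and closed in $P(c)^\circ$, and hence equals it. The integral is therefore $\operatorname{vol}P(c)=G(c)$. ∎

**Lemma 3.** *Let $E=\mathcal O(\sum e_jD_j)$ and $c=a+ie/k$. For every invariant metric $h$ on $E$,*
$$\int_{[\mathcal L(E,h)]}e^{-W}\Omega_0=(2\pi k)^nF_k^{\mathbb R^n}(c),\qquad\int_{\mathcal L(E,h)}e^{-W}\Omega_0=(2\pi k)^nF_k^{P}(c).$$

*Proof.* Since $e$ is integral, $W_c=W$.

Put $c(t)=a+ite/k\in T$. The graphs $z_{c(t)}(\mathbb R^n)$ form a continuous family that starts at the positive real locus. By (3), $\operatorname{Re}W_{c(t)}\to+\infty$ at infinity along them, uniformly in $t$. They therefore realise the parallel transport in (M2). This proves the first identity.

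The section $\mathcal L(E,h)$ and $z_c|_P$ are both graphs over $P$. Both send the $j$-th facet into the complex hyperplane $\langle v_j,z\rangle+c_j=0$: the first by the normalisation of the moment maps, the second by (2). The straight-line homotopy between them does the same. The holomorphic $n$-form $e^{-W}\Omega_0$ is closed and restricts to zero on complex hyperplanes. Stokes' theorem gives the second identity. ∎

## 4. The test objects and their periods

Write $V=\bigcap_{j\in I}D_j$, with codimension $r=|I|$ and dimension $d=n-r$. These divisors meet transversally. So the Koszul complex
$$K_V=L^k\otimes\bigotimes_{j\in I}\big[\mathcal O\to\mathcal O(D_j)\big],$$
placed in degrees $-r,\dots,0$, resolves $L^k|_V\otimes\det N_{V/X}$.

Its term in degree $-r$ is $L^k$, and projection onto that term is a morphism $K_V[-r]\to L^k$. At a point of $V$ all differentials vanish, so this morphism is nonzero on the cohomology of the derived fibre. By (M1) we obtain a nonzero morphism $\mathcal L_V[-r]\to\mathcal L$.

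**Proposition 4.** *As $k\to\infty$,*
$$(-1)^r\int_{[\mathcal L_V]}e^{-W}\Omega_0=(-2\pi i)^nk^d\big(Z_V+o(1)\big),$$
$$\int_{\mathcal L}e^{-W}\Omega_0=(-2\pi i)^nk^n\big(Z_X+o(1)\big).$$
*The second formula holds for both meanings of the integral, uniformly in $h$.*

*Proof.* Put $c=a+ib$, so that $D(c)=-i(\alpha+i\omega)$ and $G(c)=(-i)^nZ_X$. The second formula follows from Lemmas 2 and 3 with $e=kb$.

The terms of $K_V$ are the bundles $L^k(\sum_{j\in J}D_j)$ for $J\subset I$, placed in degree $|J|-r$. Write $F_k=F_k^{\mathbb R^n}$ and $\partial_I=\prod_{j\in I}\partial/\partial c_j$. Let $\mathbf 1_J\in\mathbb Z^m$ be the indicator vector of $J$, and regard $[0,1]^I$ as a subset of $\mathbb R^m$. Additivity, Lemma 3 and the fundamental theorem of calculus give
$$\begin{aligned}\frac1{(2\pi k)^n}\int_{[\mathcal L_V]}e^{-W}\Omega_0&=\sum_{J\subset I}(-1)^{r-|J|}F_k\big(c+\tfrac ik\mathbf 1_J\big)\\&=\Big(\frac ik\Big)^r\int_{[0,1]^I}(\partial_IF_k)\big(c+\tfrac ikt\big)\,dt .\end{aligned}$$
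Locally uniform convergence of holomorphic functions implies the same for their derivatives. So by Lemma 2 the last integral tends to
$$\partial_IG(c)=\frac1{d!}\int_XD(c)^d\prod_{j\in I}[D_j]=(-i)^dZ_V .$$
Since $(-1)^ri^r(-i)^d=(-i)^n$, the first formula follows. ∎

## 5. Existence of special sections

For $\theta\in(0,\pi)$, $t\ge0$ and a $d$-dimensional real cycle $Y$, put
$$s_t(Y)=(\operatorname{Re}-\cot\theta\,\operatorname{Im})\ \frac1{d!}\int_Y(\alpha+t\omega+i\omega)^d .$$
We use the following result, which holds on any compact Kähler manifold $(X,\omega)$ and for any real $(1,1)$-class $\alpha$. It is [C, Theorem 1.7] for the test family $\alpha+t\omega$.

**Chen's theorem.** *Suppose $s_0(X)=0$. Then $\alpha$ contains a smooth form $\rho$ with $Q(\rho)\equiv\theta$ if and only if there is $\varepsilon>0$ such that*
$$s_t(Y)\ge\varepsilon(n-d)\int_Y\omega^d\tag{4}$$
*for all $t\ge0$ and all irreducible subvarieties $Y$ of dimension $d$, $1\le d\le n$.*

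We also need the pointwise identity $(\rho+i\omega)^n=\prod_l(\lambda_l+i)\,\omega^n$. Integrating it shows that, for any constant $\theta$,
$$Q(\rho)\equiv\theta\quad\Longrightarrow\quad Z_X\in\mathbb R_{>0}\,e^{i\theta}.\tag{5}$$

**Proposition 5.** *Some section $\mathcal L(L^k,h)$ is supercritical special if and only if*
$$\operatorname{Im}(Z_X\overline{Z_V})>0\quad\text{for every proper toric subvariety }V.\tag{6}$$

*Proof.* Either condition implies $Z_X\in\mathbb R_{>0}e^{i\theta}$ for some $\theta\in(0,\pi)$. For the first, use (5). For the second, take $V$ to be a point, where $Z_V=1$.

With this $\theta$, the number $s_0(Y)$ is a fixed positive multiple of $\operatorname{Im}(Z_X\overline{Z_Y})$. In particular $s_0(X)=0$, and (6) says that $s_0(V)>0$ for all proper toric $V$. For a point this holds because $s_0=1$. So a supercritical special section gives (6), by (4) at $t=0$.

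Conversely, assume (6). There are finitely many toric subvarieties, so a single $\varepsilon>0$ gives (4) at $t=0$ for all of them.

Every effective cycle is homologous to a nonnegative combination of toric subvarieties [FMSS]. To see this, take its limit under each of the $n$ coordinate one-parameter subgroups in turn. These subgroups commute, so the final cycle is invariant. Since (4) is linear in the class of $Y$, it holds at $t=0$ for every $Y$.

The class $[\omega]$ is a positive combination of very ample classes. So each $\omega^p\cdot Y$ is the class of an effective real cycle, and
$$s_t(Y)=\sum_{p=0}^d\frac{t^p}{p!}\,s_0(\omega^p\cdot Y)\ge s_0(Y).$$
This proves (4) for all $t\ge0$. Chen's theorem gives $\rho\in\alpha$ with $Q(\rho)\equiv\theta$.

The solution is unique. Indeed, two solutions differ by $i\partial\bar\partial u$. Integrating the linearisation of $Q$ along the segment between them gives a linear elliptic equation for $u$ with no zeroth-order term, so $u$ is constant by the maximum principle. Hence $\rho$ is torus-invariant. Averaging a potential shows that $-k\rho$ is the Chern form of an invariant metric on $L^k$. ∎

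## 6. Proof of the theorem

The objects and morphisms were constructed in §4. Let $u_k$ and $w_k$ be the complex numbers whose arguments appear on the left and right of (1). By Proposition 4,
$$\frac{\operatorname{Im}(w_k\overline{u_k})}{(2\pi)^{2n}\,k^{\,n+\dim V}}\longrightarrow\operatorname{Im}(Z_X\overline{Z_V}).$$
The limit is nonzero by genericity, and there are finitely many $V$. So for all large $k$ the inequalities (1) are equivalent to (6). By Proposition 5, they hold exactly when $\mathcal L$ is Hamiltonian isotopic to a supercritical special SYZ section.

Finally, let $n=2$. A special section has $Q\equiv\theta$ for some $\theta\in(0,2\pi)$. Since $\operatorname{Im}Z_X=\alpha\cdot[\omega]>0$, (5) gives $\sin\theta>0$. So $\theta<\pi$, and every special section is supercritical. ∎

**Remark.** Nefness of $-K_X$ entered the argument only in Lemma 1, at points outside $P$. Suppose the period of $\mathcal L_V$ is instead defined as the alternating sum of the integrals over the bounded SYZ sections of the terms of $K_V$. Then the same proof, with $A=P$ throughout, gives the theorem for every smooth projective toric variety.
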